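\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{D^s_\delta}
\newcommand{\Dn}{\overline{D}{}^s_\delta}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}

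\title[Quantitative locality of fractional gradients]{Quantitative locality of fractional gradients\\ and its role in nonlocal Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical gradient of a function vanishes on the zero set of the function, whereas fractional gradients do not. We prove that this loss of locality costs only a constant: the $L^p$-norm of the Riesz fractional gradient of order $s$, or of its finite-horizon version, is bounded by its $L^p$-norm on the set where the function is non-zero. Nothing is assumed about this set, and the constant depends neither on the set nor on the horizon. The estimate holds for all $p>2-s$, in particular for $p=2$, and fails for $p\le 2/(1+s)$. On the line it holds exactly for $p>2/(1+s)$. The proof rests on a Liouville theorem for sign-changing functions whose nonlocal gradient vanishes wherever they do not, which we derive from a maximum principle for running maxima along lines. As consequences, we obtain Poincar\'e and Sobolev inequalities on arbitrary sets with the gradient measured on the set alone, Korn and rigidity estimates with data in a single collar, and the well-posedness and localization of the corresponding Dirichlet problems.
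\end{abstract}

\maketitle

\section{Introduction}

The gradient of a Sobolev function vanishes almost everywhere on the zero set of that function. Hence, every $u\in W^{1,p}(\Rn)$ satisfies
\begin{equation}\label{eq:classical}
\|\nabla u\|_{L^p(\Rn)}=\|\nabla u\|_{L^p(\{u\neq0\})}.
\end{equation}
This is why the inequalities of Poincar\'e and Sobolev hold for functions with zero boundary values on any bounded open set, with the gradient measured on that set alone. It is also why an energy integrated over a clamped body is coercive. In this paper, we ask what remains of \eqref{eq:classical} for fractional gradients.
\smallskip

For $s\in(0,1)$ and a horizon $\delta\in(0,\infty]$, consider
\begin{equation}\label{eq:def}
\Ds u(x)=c_{n,s}\int_{\Rn}\frac{u(x)-u(y)}{|x-y|^{n+s}}\,\frac{x-y}{|x-y|}\,w_\delta(x-y)\,dy,
\end{equation}
where $w_\delta=w(\cdot/\delta)$ is a radial cut-off and $w_\infty\equiv1$. The case $\delta=\infty$ is the Riesz fractional gradient $D^s$, whose variational theory goes back to Shieh \& Spector \cite{SS15,SS18}. The operators with finite horizon were introduced by Bellido, Cueto \& Mora-Corral \cite{BCM} for a model of nonlocal elasticity, see also \cite{CKS23,CKS24}. In both cases, the natural function space on $\Rn$ is the Bessel potential space $H^{s,p}(\Rn)$.

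If $u$ is supported in a set $\Omega$, then $\Ds u$ lives on the larger set $\Omega_\delta=\Omega+B_\delta(0)$. The standard theory measures the gradient on all of this larger set. Energies with the Riesz gradient are integrated over $\Rn$, and for finite horizons the Dirichlet data are imposed in a double collar, which reaches a distance $\delta$ into the body.

Kreisbeck \& Sch\"onberger \cite{KS} showed that there is a real obstruction behind these conventions. The functions with $\Ds h=0$ in $\Omega$ form an infinite-dimensional space. For $C^{1,1}$-domains and $p<\frac2{1-s}$, it is parametrized by the values in the single collar $\Gamma_\delta=\Omega_\delta\setminus\overline\Omega$ together with a mean value. In particular, a non-zero function can vanish in $\Gamma_\delta$ and have zero nonlocal gradient in $\Omega$. Their Poincar\'e inequality \cite[Theorem~4.4]{KS} therefore carries a mean-value condition. Moreover, every gradient field in $\Omega$ is compatible with every collar datum \cite[Corollary~4.3]{KS}, so that the datum has no effect on the energy.

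The functions responsible for this are singular at $\partial\Omega$. For $p=2$ and $C^{1,1}$-domains, Foss, Larios \& Pieper \cite{FLP} recently showed that Hardy and Poincar\'e inequalities and extension by zero are recovered in the closure of the test functions. Bellido, Garc\'ia-S\'aez \& Sch\"onberger \cite{BGS} combine fractional gradients with Hardy's inequality to characterize Bessel potential spaces on domains intrinsically. These approaches involve the geometry of the boundary, which plays no role in \eqref{eq:classical}. This leads to the question:
\[
\text{Does \eqref{eq:classical} hold for $\Ds$ up to a constant, whatever the zero set of $u$ is?}
\]

\medskip
\textbf{The locality estimate.} Our main result gives an affirmative answer. Let
\begin{equation}\label{eq:p0}
p_0=\frac{2}{1+s}\quad\text{if $n=1$},\qquad p_0=2-s\quad\text{if $n\ge2$},
\end{equation}
and note that $1<p_0<2$.

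\begin{theorem}[Quantitative locality]\label{th:main}
Let $s\in(0,1)$ and $p\in(p_0,\infty)$. There is a constant $C=C(n,s,p,w)$ such that
\begin{equation}\label{eq:main}
\|\Ds u\|_{L^p(\Rn)}\le C\,\|\Ds u\|_{L^p(\{u\ne0\})}
\end{equation}
for all $\delta\in(0,\infty]$ and all $u\in H^{s,p}(\Rn)$. If $1<p\le\frac2{1+s}$, then \eqref{eq:main} fails for every $n\geq1$ and every $\delta$.
\end{theorem}

The range is thus sharp for $n=1$. For $n\ge2$, we do not decide the exponents in $(\frac2{1+s},2-s]$, an interval of length less than $0.18$. To our knowledge, no estimate of the form \eqref{eq:main} with a constant independent of the set was known, even for $p=2$.

The endpoint $p=\infty$ shows where the difficulty lies. For $u\in C_c^\infty(\Rn)$, the field $D^su$ is harmonic for $(-\Delta)^{(1-s)/2}$ outside the support of $u$, so its modulus attains its maximum on the support. Such maximum principles are central to the work of Eiderman, Nazarov \& Volberg \cite{ENV} on Riesz transforms. For finite $p$, harmonic extension from an arbitrary set admits no uniform $L^p$-bound, because a set of small measure can have large capacity. A proof of \eqref{eq:main} has to use that $\Ds u$ is a gradient.

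\medskip
\textbf{A Liouville theorem.} We reduce \eqref{eq:main} by a blow-up argument to the equation
\begin{equation}\label{eq:compl}
u\,\Ds u=0\quad\text{a.e.~in $\Rn$},
\end{equation}
and show that its solutions are constant if $|\Ds u|^{p_0}$ has bounded averages on large balls (Theorem~\ref{th:liouville}). The scheme of passing to objects whose singular integral vanishes on their support follows the theory of reflectionless measures of Jaye \& Nazarov \cite{JN}. That theory concerns positive measures, while $u$ may change sign here. For signed measures and the planar Cauchy transform, a uniqueness theorem under an integrability condition is due to Melnikov, Poltoratski \& Volberg \cite{MPV}.

For the potential $v$ of $D^su$, equation \eqref{eq:compl} reads $|\nabla v|\,(-\Delta)^{(1-s)/2}v=0$. Equations of this form have been studied in the viscosity sense \cite{DT,ADT}. In our case the equation holds only almost everywhere, and it has non-Lipschitz solutions just below the exponent $\frac2{1+s}$. The main new step is Proposition~\ref{prop:lines}. It shows that the oscillation of $v$ along segments of a fixed direction and length is subharmonic, and hence, so is $|\partial_ev|$ for every direction $e$.

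\medskip
\textbf{Consequences.} Let $H_0^{s,p}(\Omega)=\{u\in H^{s,p}(\Rn):u=0\text{ a.e.~in }\Omega^c\}$ and $p>p_0$. With the nonlocal gradient measured in $\Omega$ only, we obtain:
\begin{itemize}
\item[\textit{(a)}] \textit{Poincar\'e and Sobolev inequalities} on $H^{s,p}_0(\Omega)$ for arbitrary measurable sets, without a mean-value condition and with constants independent of the shape of $\Omega$ (Corollary~\ref{cor:poincare}).
\item[\textit{(b)}] \textit{A constancy theorem.} On any bounded open set, functions in $H^{s,p}(\Rn)$ with zero nonlocal gradient are determined by their collar values alone (Corollary~\ref{cor:constancy}).
\item[\textit{(c)}] \textit{Korn and rigidity estimates} on Lipschitz domains with data in a single collar (Corollary~\ref{cor:korn}).
\item[\textit{(d)}] \textit{Well-posed single-collar Dirichlet problems,} which converge to the classical Dirichlet problem as $\delta\to0$ (Theorem~\ref{th:var}).
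\end{itemize}

\medskip
\textbf{Outline.} Section~\ref{sec:prelim} collects the background. Section~\ref{sec:liouville} is devoted to equation \eqref{eq:compl}, and Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}. The consequences \textit{(a)}--\textit{(c)} are the subject of Section~\ref{sec:tools}, and \textit{(d)} is treated in Section~\ref{sec:var}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $s\in(0,1)$ and write
\[
a=\frac{1-s}{2},\qquad \sigma=\frac{1+s}{2},\qquad L=(-\Delta)^a .
\]
Balls centered at the origin are denoted by $B_r$, and $u_B$ is the mean of $u$ over a ball $B$. We abbreviate $\|\cdot\|_p=\|\cdot\|_{L^p(\Rn)}$, write $\langle\cdot,\cdot\rangle$ for the integral of a product over $\Rn$, and set
\begin{gather*}
\osc_\ell(u;B)=\Bigl(\fint_B|u-u_B|^\ell\Bigr)^{1/\ell},\\
M_qf(x)=\sup_{R>0}\Bigl(\fint_{B_R(x)}|f|^q\Bigr)^{1/q},\qquad [f]_q=\sup_{R\ge1}\Bigl(\fint_{B_R}|f|^q\Bigr)^{1/q}.
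\end{gather*}
The operator $M_q$ is bounded on $L^p(\Rn)$ for $p>q$. A dyadic decomposition gives
\begin{equation}\label{eq:tail}
\int_{B_R^c}\frac{|f(y)|}{|y|^{n+2a}}\,dy\le CR^{-2a}[f]_q\qquad\text{for $R\ge1$},
\end{equation}
so $Lf$ is a well-defined distribution if $[f]_q<\infty$.

Let $q^*=nq/(n-sq)$ if $sq<n$, and $q^*=\infty$ otherwise. For $1<q<\infty$, the operator $L$ maps $W^{1,q}(\Rn)$ boundedly into $H^{s,q}(\Rn)$, and the latter space embeds compactly into $L^\ell_{\rm loc}(\Rn)$ for $\ell<q^*$.

\subsection{Nonlocal gradients and translation operators}
The cut-off $w=\overline w(|\cdot|)\in C_c^\infty(B_1)$ is non-negative, radially non-increasing and equal to $1$ near the origin. The constant $c_{n,s}>0$ in \eqref{eq:def} is chosen such that $D^s=\nabla(-\Delta)^{-a}$. The normalization does not affect \eqref{eq:main}. Define
\[
Q_\delta(z)=c_{n,s}\int_{|z|}^\infty\frac{\overline w(r/\delta)}{r^{n+s}}\,dr,\qquad d_\delta(z)=\nabla Q_\delta(z)=-c_{n,s}\frac{z\,w_\delta(z)}{|z|^{n+s+1}} .
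\]
We use the following facts from \cite{SS15,BCM,CKS23}, which are summarized in \cite[Sections~2.2 and~2.3]{KS}. For $1<p<\infty$, the expression $\|u\|_p+\|\Ds u\|_p$ is an equivalent norm on $H^{s,p}(\Rn)$. If $\delta<\infty$, convolution with $Q_\delta$ maps $H^{s,p}(\Rn)$ boundedly into $W^{1,p}(\Rn)$, and $\Ds u=\nabla(Q_\delta*u)$. Finally, $\widehat Q_1$ is smooth and positive, and $1/\widehat Q_1(\xi)-|2\pi\xi|^{2a}$ agrees with a Schwartz function for $|\xi|\ge1$.

The last property means that the inverse of convolution with $Q_1$ is $L+S_1*{}$, where $S_1$ is the sum of a Schwartz function and $L$ applied to a Schwartz function. Let $S_\delta=\delta^{-n-2a}S_1(\cdot/\delta)$ and $S_\infty=0$. By scaling, $L+S_\delta*{}$ inverts convolution with $Q_\delta$, and for $\delta<\infty$,
\begin{equation}\label{eq:S}
|\partial^\alpha S_\delta(z)|\le C_\alpha\,\delta^{-|\alpha|}(\delta+|z|)^{-n-2a}.
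\end{equation}

We also need the operator $\Lcal_\delta=\Div\Ds$. An integration by parts gives
\begin{equation}\label{eq:J}
\Lcal_\delta\varphi(x)=\mathrm{p.v.}\!\int_{\Rn}(\varphi(y)-\varphi(x))J_\delta(x-y)\,dy,\qquad
J_\delta(z)=c_{n,s}\frac{(1+s)w_\delta(z)-z\cdot\nabla w_\delta(z)}{|z|^{n+s+1}} .
\end{equation}
In particular, $\Lcal_\infty=-(-\Delta)^\sigma$. Since $w$ is radially non-increasing, $J_\delta$ is non-negative, and
\begin{equation}\label{eq:dJ}
|d_\delta|\le\delta J_\delta\qquad\text{for $\delta<\infty$}.
\end{equation}

Blow-up limits may grow too fast for \eqref{eq:def} to converge. We describe them through the inverse relation.

\begin{definition}[Pairs]\label{def:pair}
Let $\delta\in(0,\infty]$ and $q\in(1,\infty)$. We call $(u,G)$ a $(\delta,q)$-pair if $u\in L^1_{\rm loc}(\Rn)$, the field $G:\Rn\to\Rn$ is curl-free with $[G]_q<\infty$, and
\begin{equation}\label{eq:pair}
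\nabla u=LG+S_\delta*G\quad\text{in the sense of distributions.}
\end{equation}
\end{definition}

If $u\in H^{s,p}(\Rn)$ and $1<q\le p$, then $(u,\Ds u)$ is a $(\delta,q)$-pair, by density of the test functions. Conversely, for $\delta<\infty$, testing \eqref{eq:pair} with $Q_\delta*\varphi$ shows that every pair satisfies $G=\Ds u$ in distributions. If $(u,G)$ is a $(\delta,q)$-pair, then
\begin{equation}\label{eq:scaling}
\bigl(r^{-s}u(x+r\,\cdot),\,G(x+r\,\cdot)\bigr)\quad\text{is a $(\delta/r,q)$-pair.}
\end{equation}

\begin{lemma}[Localization]\label{le:loc}
Let $q\in(1,\infty)$, let $G$ be curl-free with $[G]_q<\infty$, and suppose that $\nabla u=LG+H$ with $u\in L^1_{\rm loc}(\Rn)$ and a smooth field $H$. For every $R\ge1$, there are $v\in W^{1,q}(\Rn)$ supported in $B_{4R}$ and $g\in C^\infty(B_{3R})$ such that $\|\nabla v\|_q\le CR^{n/q}[G]_q$ and
\[
\nabla v=G\quad\text{and}\quad Lv=u+g\quad\text{in $B_{3R}$},\qquad |\nabla g|\le CR^{-2a}[G]_q+|H|\quad\text{in $B_{2R}$}.
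\]
\end{lemma}

\begin{proof}
Write $G=\nabla v_0$, where $v_0$ has mean zero on $B_{4R}$. Let $v=\chi(\cdot/R)v_0$ with $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. The bound on $\nabla v$ follows from Poincar\'e's inequality. The function $g=Lv-u$ satisfies $\nabla g=L(\nabla v-G)-H$. As $\nabla v-G$ vanishes in $B_{3R}$, the field $L(\nabla v-G)$ is smooth there, and \eqref{eq:tail} bounds it in $B_{2R}$.
\end{proof}

\begin{lemma}[Oscillation and compactness]\label{le:comp}
Let $q\in(1,\infty)$ and $1\le\ell<q^*$.
\begin{itemize}
\item[$(i)$] Every $(\delta,q)$-pair satisfies, for $x\in\Rn$ and finite $r\in(0,\delta]$,
\[
r^{-s}\osc_\ell(u;B_r(x))\le C\sup_{R\ge r}\Bigl(\fint_{B_R(x)}|G|^q\Bigr)^{1/q}.
\]
\item[$(ii)$] Let $(u_j,G_j)$ be $(\delta_j,q)$-pairs with $\delta_j\ge1$ and $\sup_j[G_j]_q<\infty$. Along a subsequence, $\delta_j\to\delta\in[1,\infty]$, $u_j-(u_j)_{B_1}\to u$ in $L^\ell_{\rm loc}$ and a.e., and $G_j\rightharpoonup G$ in $L^q_{\rm loc}$, where $(u,G)$ is a $(\delta,q)$-pair.
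\end{itemize}
\end{lemma}

\begin{proof}
For $\delta\ge1$, the field $H=S_\delta*G$ is smooth and bounded by $C(R)[G]_q$ in $B_{2R}$, by \eqref{eq:S} and \eqref{eq:tail}. Lemma~\ref{le:loc} writes $u=Lv-g$ in $B_{2R}$, where the $H^{s,q}$-norm of $Lv$ and the Lipschitz constant of $g$ are at most $C(R)[G]_q$. This gives $(i)$ for $x=0$ and $r=1$, and the general case follows from \eqref{eq:scaling}. It also gives the compactness in $(ii)$.

For a test field $\varphi$, the fields $L\varphi+S_{\delta_j}*\varphi$ converge locally uniformly to $L\varphi+S_\delta*\varphi$ and are dominated by $C(1+|x|)^{-n-2a}$. By \eqref{eq:tail}, we can pass to the limit in \eqref{eq:pair}.
\end{proof}

\subsection{A mean value inequality}
The next lemma is a classical consequence of the representation formula for balls \cite{Lan,Buc}. We write $\gamma_\rho=\rho^{-n}\gamma(\cdot/\rho)$.

\begin{lemma}[Mean values of subsolutions]\label{le:mean}
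For $\alpha\in(0,1)$, there is a radial probability density $\gamma^\alpha$ with $\gamma^\alpha(y)\le C(1+|y|)^{-n-2\alpha}$ and $\gamma^\alpha\ge c>0$ on $B_3\setminus B_2$ that has the following property. If $\int|\varphi|(1+|y|)^{-n-2\alpha}\,dy<\infty$, if $x$ is a Lebesgue point of $\varphi$, and if $(-\Delta)^\alpha\varphi\le A$ in $B_{3\rho}(x)$ in distributions for a constant $A\ge0$, then
\[
\varphi(x)\le(\gamma^\alpha_\rho*\varphi)(x)+CA\rho^{2\alpha}.
\]
\end{lemma}

\begin{proof}
For smooth $\varphi$, one has
\[
\varphi(x)=\int_{B_R^c}P_R(y)\varphi(x+y)\,dy+\int_{B_R}\mathcal G_R(y)(-\Delta)^\alpha\varphi(x+y)\,dy .
\]
Here, $P_R(y)=cR^{2\alpha}(|y|^2-R^2)^{-\alpha}|y|^{-n}$ has mass one, and the Green function $\mathcal G_R\ge0$ has mass $CR^{2\alpha}$. Averaging over $R\in(\rho,2\rho)$ gives the claim with $\gamma^\alpha=\int_1^2P_R\one_{B_R^c}\,dR$. The general case follows by mollification.
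\end{proof}

\section{Functions whose nonlocal gradient vanishes wherever they do not}\label{sec:liouville}

\subsection{A maximum principle along lines}
The idea behind the next result is simple. Suppose that $Lv=0$ wherever $v$ varies in the direction $e$. The maximum of $v$ over a segment in this direction is reached while $v$ is increasing, so it should be a subsolution, unless $v$ is constant on the segment. Likewise, the minimum should be a supersolution. Since $Lv$ need not be continuous, we cannot evaluate it at the maximum point. Instead, we integrate over a range of levels just below the maximum.

\begin{proposition}[Subharmonicity of directional derivatives]\label{prop:lines}
Let $v\in W^{1,p_0}(\Rn)$ have compact support, let $U\subset\Rn$ be open, $e$ a unit vector, and $g\in C^1(U)$ with $|\partial_eg|\le A$. If
\begin{equation}\label{eq:hyp}
(Lv-g)\,\partial_ev=0\quad\text{a.e.~in $U$},
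\end{equation}
then $L|\partial_ev|\le A$ in $U$ in the sense of distributions.
\end{proposition}

\begin{proof}
Write $q=p_0$, and choose a representative of $v$ that is absolutely continuous on almost every line parallel to $e$. For $h>0$, let $U_h=\{x:x+[0,h]e\subset U\}$ and
\[
v_t=v(\cdot+te),\qquad \overline v=\max_{t\in[0,h]}v_t,\qquad \underline v=\min_{t\in[0,h]}v_t .
\]
The functions $\overline v$ and $\underline v$ are compactly supported and lie in $L^q(\Rn)$, since they differ from $v$ by at most $\int_0^h|\partial_ev_t|\,dt$. We define $\overline g$ and $\underline g$ on $U_h$ in the same way.
\smallskip

\textit{Step 1: A monotone path.} Fix $t_0\in[0,h]$, $\kappa>0$ and a non-negative $\psi\in C_c^\infty(U_h)$, and set
\[
z=\overline v-v_{t_0}\ge0,\qquad \phi=\min\{\kappa\psi,z\}.
\]
The path $\theta(\tau)=|t_0-\tau|$ for $0\le\tau\le T:=t_0+h$ starts at $t_0$ and covers $[0,h]$, visiting each point at most twice. Define
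\[
Y_\tau=\max\Bigl\{\overline v-\phi,\ \max_{0\le\tau'\le\tau}v_{\theta(\tau')}\Bigr\}.
\]
Then $Y_0=\overline v-\phi$, $Y_T=\overline v$ and $Y_\tau\ge v_{\theta(\tau)}$. For a.e.~$x$, the function $\tau\mapsto Y_\tau(x)$ is absolutely continuous and non-decreasing, and it is locally constant wherever $Y_\tau(x)>v_{\theta(\tau)}(x)$. Its derivative therefore satisfies $\int_0^T\dot Y_\tau\,d\tau=\phi$ and, for a.e.~$(x,\tau)$,
\begin{equation}\label{eq:contact}
\dot Y_\tau(x)>0\quad\Longrightarrow\quad Y_\tau(x)=v_{\theta(\tau)}(x)\ \text{ and }\ \dot Y_\tau(x)=|\partial_ev(x+\theta(\tau)e)|.
\end{equation}

\textit{Step 2: An energy inequality.} Let $k_\eps$ be the kernel of $e^{-\eps L}$, which is an even probability density, and let $L_\eps f=\eps^{-1}(f-k_\eps*f)$. Since $Y_\tau\ge v_{\theta(\tau)}$, we have $L_\eps Y_\tau(x)\le L_\eps v_{\theta(\tau)}(x)$ at the points in \eqref{eq:contact}. We multiply by $\dot Y_\tau$ and integrate. The function $\overline v-Y_\tau$ decreases from the bounded, compactly supported function $\phi$ to $0$, and $L_\eps$ is symmetric. Thus,
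\begin{equation}\label{eq:energy}
\langle L_\eps\overline v,\phi\rangle-\tfrac12\langle L_\eps\phi,\phi\rangle=\int_0^T\langle L_\eps Y_\tau,\dot Y_\tau\rangle\,d\tau\le I(L_\eps v),
\end{equation}
where
\[
I(\zeta):=\int_{\Rn}\int_0^T\dot Y_\tau(x)\,\zeta(x+\theta(\tau)e)\,d\tau\,dx .
\]
Write $\mathsf df=f(x)-f(y)$. From $z-\phi=(z-\kappa\psi)_+$ we get $|\mathsf d(z-\phi)|\le|\mathsf d(z-\kappa\psi)|$, that is,
\[
2\,\mathsf dz\,\mathsf d\phi-(\mathsf d\phi)^2\ge2\kappa\,\mathsf dz\,\mathsf d\psi-\kappa^2(\mathsf d\psi)^2 .
\]
Each term is integrable against $\frac1{4\eps}k_\eps(x-y)\,dx\,dy$, because $z\in L^1$ and $\phi,\psi\in L^1\cap L^\infty$. Integrating and inserting the result in \eqref{eq:energy}, with $\overline v=z+v_{t_0}$, yields
\begin{equation}\label{eq:energy2}
\kappa\langle z,L_\eps\psi\rangle-\tfrac{\kappa^2}2\langle\psi,L_\eps\psi\rangle+\langle L_\eps v_{t_0},\phi\rangle\le I(L_\eps v).
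\end{equation}

\textit{Step 3: The functional $I$ is bounded on $H^{s,q}(\Rn)$.} This is the only place where the value of $p_0$ matters. We have $sq<1$, so $H^{s,q}(\R)$ embeds into $L^m(\R)$ with $m=q/(1-sq)$. Let $\|\zeta\|_{m,x}$ be the $L^m$-norm of $\zeta$ on the line $x+\R e$. H\"older's inequality gives
\[
I(|\zeta|)\le2\int_{\supp\psi}\|\dot Y_\cdot(x)\|_{L^{m'}(0,T)}\,\|\zeta\|_{m,x}\,dx .
\]
If $n=1$, then $m'=q$, and \eqref{eq:contact} shows that $I(|\zeta|)\le C\|v'\|_q\|\zeta\|_{H^{s,q}}$.

If $n\ge2$, then $q=2-s$ and $m=q/(q-1)^2$, so that $\frac1{m'}=(2-q)+\frac{q-1}q$. Interpolating between $L^1(0,T)$ and $L^q(0,T)$, we find
\[
\|\dot Y_\cdot(x)\|_{L^{m'}(0,T)}\le\phi(x)^{2-q}\bigl(2\|\partial_ev\|_{q,x}\bigr)^{q-1}.
\]
As $\phi$ is bounded, H\"older's inequality on $e^\perp$ implies
\[
I(|\zeta|)\le C\|\partial_ev\|_q^{q-1}\Bigl(\int_{e^\perp}\|\zeta(x'+\cdot\,e)\|^q_{H^{s,q}(\R)}\,dx'\Bigr)^{1/q}\le C\|\partial_ev\|_q^{q-1}\|\zeta\|_{H^{s,q}(\Rn)} .
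\]
The last inequality is the Fubini property of Bessel potential spaces, which follows by complex interpolation between $L^q$ and $W^{1,q}$.
\smallskip

\textit{Step 4: An upper bound for $L\overline v$.} As $\eps\to0$, we have $L_\eps v=\eps^{-1}\int_0^\eps k_\tau*Lv\,d\tau\to Lv$ in $H^{s,q}(\Rn)$, and $L_\eps\psi\to L\psi$ uniformly. By Step~3, we may pass to the limit in \eqref{eq:energy2}. From \eqref{eq:hyp} and \eqref{eq:contact}, we infer $I(Lv)=I(g)\le\langle\overline g,\phi\rangle$. Hence,
\[
\kappa\langle z,L\psi\rangle-\tfrac{\kappa^2}2\langle\psi,L\psi\rangle\le\langle\overline g-Lv_{t_0},\phi\rangle .
\]
We divide by $\kappa$ and let $\kappa\to0$. Since $\phi/\kappa\to\psi\one_{\{z>0\}}$ boundedly, this gives $Lz\le\one_{\{z>0\}}(\overline g-Lv_{t_0})$. In other words,
\begin{equation}\label{eq:t0}
L\overline v\le\one_{\{\overline v>v_{t_0}\}}\,\overline g+\one_{\{\overline v=v_{t_0}\}}\,Lv_{t_0}\quad\text{in $U_h$, for every $t_0\in[0,h]$}.
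\end{equation}

\textit{Step 5: Conclusion.} By \eqref{eq:t0}, the distribution $L\overline v$ is a Radon measure on $U_h$ with non-positive singular part. Its density satisfies \eqref{eq:t0} almost everywhere, simultaneously for all rational $t_0$. Let $O=\{\overline v>\underline v\}$. For a.e.~$x\in O$, there is a rational $t_0$ with $\overline v(x)>v_{t_0}(x)$, and outside $O$ we use $t_0=0$. The same argument applies to $-v$ and $-g$. We obtain
\[
L\overline v\le\one_O\,\overline g+\one_{O^c}Lv\qquad\text{and}\qquad L\underline v\ge\one_O\,\underline g+\one_{O^c}Lv\qquad\text{in $U_h$}.
\]
Subtracting gives $L(\overline v-\underline v)\le Ah$ in $U_h$. Finally,
\[
\Bigl|\frac{\overline v-\underline v}h-|\partial_ev|\Bigr|\le\frac1h\int_0^h|\partial_ev_t-\partial_ev|\,dt\to0\quad\text{in $L^1(\Rn)$ as $h\to0$},
\]
and the claim follows.
\end{proof}

\subsection{Regularity}
We allow the gradient to equal a constant instead of zero, since this will be useful in Section~\ref{sec:tools}.

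\begin{proposition}[Regularity of pairs]\label{prop:reg}
Let $(u,G)$ be a $(\delta,p_0)$-pair and $\xi\in\Rn$, and suppose that $G=\xi$ a.e.~in $\{u\ne0\}$. Then $G$ is locally bounded, and $u$ is continuous on $\Rn$ and smooth in the open set $\{u\ne0\}$.

If $\delta=\infty$ and $\xi=0$, then $G$ is bounded, $[u]_{C^s(\Rn)}<\infty$, and $L|G\cdot e|\le0$ in $\Rn$ for every unit vector $e$.
\end{proposition}

\begin{proof}
We have $\nabla u=L(G-\xi)+H$ with the smooth field $H=S_\delta*G$. Let $v$ and $g$ be given by Lemma~\ref{le:loc} for $G-\xi$ and $R\geq1$. Then $(Lv-g)\nabla v=u(G-\xi)=0$ a.e.~in $B_{2R}$, and Proposition~\ref{prop:lines} yields
\begin{equation}\label{eq:sub}
L|\partial_ev|\le\sup_{B_{2R}}|\nabla g|\quad\text{in $B_{2R}$}.
\end{equation}
By Lemma~\ref{le:mean} with $\rho=R/3$, the field $G=\xi+\nabla v$ is bounded in $B_R$. Lemma~\ref{le:comp}\,$(i)$ and Campanato's criterion then show that $u\in C^s_{\rm loc}(\Rn)$. In the open set $\{u\ne0\}$, the field $G-\xi$ vanishes. Thus $L(G-\xi)$ is smooth there, and so is $u$.

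Now let $\delta=\infty$ and $\xi=0$, so that $H=0$. The right-hand side of \eqref{eq:sub} is then at most $CR^{-2a}[G]_{p_0}$. By \eqref{eq:tail}, $|\partial_ev|\to|G\cdot e|$ in $L^1((1+|y|)^{-n-2a}dy)$ as $R\to\infty$. Hence, $L|G\cdot e|\le0$ in $\Rn$. Lemma~\ref{le:mean} with $\rho=1+|x|$ gives $|G(x)\cdot e|\le C[G]_{p_0}$ for a.e.~$x$. The global H\"older bound follows again from Lemma~\ref{le:comp}\,$(i)$.
\end{proof}

\subsection{A Liouville theorem}

\begin{theorem}[Liouville theorem]\label{th:liouville}
Let $\delta\in(0,\infty]$ and let $(u,G)$ be a $(\delta,p_0)$-pair with $uG=0$ a.e.~in $\Rn$. Then $u$ is constant.
\end{theorem}

\begin{proof}
We use the regularity provided by Proposition~\ref{prop:reg} throughout.
\smallskip

\textit{Step 1: Convex functions of $u$ are subsolutions.} We first check that $\Lcal_\delta u=\Div G$ in distributions. For $\delta<\infty$, this follows from $G=\Ds u$. For $\delta=\infty$, take $\varphi\in C_c^\infty(\Rn)$ and let $\Phi=D^s\varphi$. This field satisfies
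\[
L\Phi=\nabla\varphi,\qquad \Div\Phi=\Lcal_\infty\varphi,\qquad |\Phi|+(1+|x|)|\nabla\Phi|\le C(1+|x|)^{-n-s}.
\]
We test \eqref{eq:pair} with $\chi(\cdot/R)\Phi$ for a cut-off $\chi$ and let $R\to\infty$. Since $|u|\le C(1+|x|)^s$, $G$ is bounded and $L:W^{1,1}\to L^1$ is continuous, we obtain $\int u\,\Lcal_\infty\varphi=-\int G\cdot\nabla\varphi$, as claimed. In particular, $\Lcal_\delta u=0$ holds pointwise in $\{u\ne0\}$.

Fix a smooth function $\beta$ that vanishes on $(-\infty,1]$ and satisfies $\beta''>0$ on $(1,\infty)$ and $\beta'(\infty)=1$. For $\eta>0$, let $\beta_\eta=\eta\beta(\cdot/\eta)$. Then $\beta_\eta(u)$ is smooth on $\Rn$ and $0\le\beta_\eta(u)\le u_+$. By convexity,
\[
b(x,y):=\beta_\eta(u(y))-\beta_\eta(u(x))-\beta_\eta'(u(x))(u(y)-u(x))\ge0 .
\]
At every point $x$, either $\beta_\eta'(u(x))=0$, or $u$ is smooth near $x$ with $\Lcal_\delta u(x)=0$ and $G(x)=0$. Therefore,
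\begin{equation}\label{eq:bregman}
\Lcal_\delta\beta_\eta(u)(x)=\int_{\Rn}b(x,y)J_\delta(x-y)\,dy\ge0,
\end{equation}
and, if $\delta<\infty$,
\begin{equation}\label{eq:bregman2}
\Ds\beta_\eta(u)(x)=\int_{\Rn}b(x,y)\,d_\delta(x-y)\,dy .
\end{equation}

\textit{Step 2: Finite horizon.} Let $F=\Ds\beta_\eta(u)$. Comparing \eqref{eq:bregman} and \eqref{eq:bregman2} by means of \eqref{eq:dJ}, we see that $|F|\le\delta\Div F$. The function $\Psi(R)=\int_{B_R}\Div F\geq0$ thus satisfies
\[
\Psi(R)\le\int_{\partial B_R}|F|\le\delta\,\Psi'(R),
\]
so it either vanishes identically or grows exponentially.

Testing $\Div F\geq0$ with a cut-off gives $\Psi(R)\le C\int_{B_{R+1+\delta}}|u|$. This grows at most polynomially, as one sees by applying Lemma~\ref{le:comp}\,$(i)$ along chains of balls of radius $\delta$. Hence $\Psi=0$, and by \eqref{eq:bregman}, $b(x,y)=0$ whenever $|x-y|$ is small. By strict convexity, $u$ is constant near every point at which $u>\eta$. Since $\eta$ is arbitrary and the same holds for $-u$, the continuous function $u$ is locally constant in $\{u\ne0\}$. It is therefore constant.
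\smallskip

\textit{Step 3: Infinite horizon.} If $G=0$, then $\nabla u=0$ by \eqref{eq:pair}. Otherwise, $m=\|G\cdot e\|_\infty\in(0,\infty)$ for some unit vector $e$. Given $\vartheta\in(0,1)$, choose a Lebesgue point $x_0$ of $|G\cdot e|$ at which this function exceeds $(1-\vartheta)m$. After a translation, $x_0=0$. Since $L|G\cdot e|\le0$, Lemma~\ref{le:mean} gives
\[
\int_{\Rn}\gamma^a_\rho\,(m-|G\cdot e|)\,dy\le\vartheta m\quad\text{for all $\rho>0$}.
\]
The factor $m-|G\cdot e|$ is non-negative and equals $m$ a.e.~in $\{u\ne0\}$. Using the lower bound for $\gamma^a$ and summing over annuli, we obtain
\begin{equation}\label{eq:sparse}
|\{u\ne0\}\cap B_R|\le C\vartheta R^n\quad\text{for all $R>0$},
\end{equation}
with $C=C(n,s)$.

On the other hand, \eqref{eq:bregman} says that $(-\Delta)^\sigma\beta_\eta(u)\le0$. We apply Lemma~\ref{le:mean}, let $\eta\to0$, and argue in the same way for $-u$. This yields $|u|\le\gamma_\rho^\sigma*|u|$ for all $\rho>0$. Let $\Lambda=\sup_x(1+|x|)^{-s}|u(x)|$, which is finite. Taking $\rho=1+|x|$ and using $2\sigma=1+s$ and \eqref{eq:sparse}, we find
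\[
|u(x)|\le C\Lambda\rho^{1+s}\int_{\{u\ne0\}}\frac{dy}{(\rho+|y|)^{n+1}}\le C\vartheta\Lambda\rho^s .
\]
Thus $\Lambda\le C\vartheta\Lambda$ with $C=C(n,s)$. For small $\vartheta$, this forces $u=0$.
\end{proof}

\section{Proof of the locality estimate}\label{sec:proof}

Let $p\in(p_0,\infty)$. We fix $q\in(p_0,p)$ so close to $p$ that $q^*>p$, and then $\ell\in(p,q^*)$. The link between the two sides of \eqref{eq:main} is the sharp maximal function of Calder\'on--Scott type \cite{CS},
\[
N_\delta u(x)=\sup\bigl\{r^{-s}\osc_\ell(u;B_r(x)):0<r\le\delta,\ r<\infty\bigr\}.
\]

\subsection{The nonlocal gradient on the zero set}
On $\{u=0\}$, the nonlocal gradient can be estimated without using any cancellation. The following lemma is a variant of the classical bound for Marcinkiewicz integrals \cite[Chapter~I]{Stein}.

\begin{lemma}[Estimate on the zero set]\label{le:zero}
For all $\delta\in(0,\infty]$ and $u\in H^{s,p}(\Rn)$,
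\[
\|\Ds u\|_{L^p(\{u=0\})}\le C\|N_\delta u\|_p ,
\]
with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}
For a standard mollifier $\varrho_\eps$, splitting the integral \eqref{eq:def} at distance $\eps$ gives
\begin{equation}\label{eq:moll}
|\Ds\varrho_\eps(z)|\le C\max\{|z|,\eps\}^{-n-s}.
\end{equation}
Moreover, $\Ds\varrho_\eps$ is supported in $B_\delta$ for small $\eps$. Since $u*\Ds\varrho_\eps=(\Ds u)*\varrho_\eps\to\Ds u$ a.e., we conclude that
\[
|\Ds u(x)|\le C\Acal u(x),\qquad \Acal u(x):=\int_{B_\delta(x)}\frac{|u(y)|}{|x-y|^{n+s}}\,dy .
\]
Let $Z=\{u=0\}$, and let $\zeta\in L^{p'}(\Rn)$ be non-negative and zero outside $Z$. By Fubini's theorem,
\begin{equation}\label{eq:dual}
\int_{\Rn}\zeta\,\Acal u\,dx\le C\int_{\Rn}\sum_rX_r(y)\fint_{B_r(y)}\zeta\,dx\,dy,\qquad X_r(y):=r^{-s}|u(y)|.
\end{equation}
Here, $r$ runs through $2^{-j}\delta$ with $j\ge0$ if $\delta<\infty$, and through $2^j$ with $j\in\mathbb Z$ otherwise.

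Let $y$ be a Lebesgue point of $u$, and write $N=N_\delta u(y)$ and $\vartheta_r=|Z\cap B_r(y)|/|B_r|$. Summing the differences of the means over dyadic balls shows that
\[
\Bigl(\fint_{B_r(y)}|u-u(y)|^\ell\Bigr)^{1/\ell}\le Cr^sN,\qquad\text{and hence,}\qquad X_r\vartheta_r^{1/\ell}\le CN .
\]
Fix $\lambda\in(p,\ell)$. H\"older's inequality gives $\fint_{B_r(y)}\zeta\le\vartheta_r^{1/\lambda}M_{\lambda'}\zeta(y)$. Since the numbers $X_r$ form a geometric progression and $\ell>\lambda$, we have
\[
\sum_rX_r\vartheta_r^{1/\lambda}\le\sum_r\min\bigl\{X_r,\,(CN)^{\ell/\lambda}X_r^{1-\ell/\lambda}\bigr\}\le CN .
\]
The right-hand side of \eqref{eq:dual} is thus at most $C\int N_\delta u\,M_{\lambda'}\zeta$. As $\lambda'<p'$, this is bounded by $C\|N_\delta u\|_p\|\zeta\|_{p'}$, and the claim follows by duality.
\end{proof}

\subsection{A pointwise estimate}
Lemma~\ref{le:comp}\,$(i)$ gives $N_\delta u\le CM_q(\Ds u)$. The Liouville theorem allows us to make the constant small, at the cost of a term that only involves $\{u\ne0\}$.

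\begin{proposition}[Pointwise control of the oscillation]\label{prop:pointwise}
For every $\eps>0$, there is a constant $C_\eps$ such that
\[
N_\delta u\le\eps\,M_q(\Ds u)+C_\eps\,M_q\bigl(\one_{\{u\ne0\}}\Ds u\bigr)\quad\text{in $\Rn$}
\]
for all $\delta\in(0,\infty]$ and $u\in H^{s,p}(\Rn)$.
\end{proposition}

\begin{proof}
Suppose that this fails for some $\eps>0$. After the rescaling \eqref{eq:scaling} and a normalization, we find $\delta_j\ge1$ and $u_j\in H^{s,p}(\Rn)$ such that $G_j=D^s_{\delta_j}u_j$ and $f_j=\one_{\{u_j\ne0\}}G_j$ satisfy
\[
\osc_\ell(u_j;B_1)=1,\qquad [G_j]_q\le1/\eps,\qquad [f_j]_q\le1/j .
\]
Let $c_j=(u_j)_{B_1}$. By Lemma~\ref{le:comp}\,$(ii)$, we may assume that $u_j-c_j\to u$ in $L^\ell_{\rm loc}$ and a.e., that $G_j\rightharpoonup G$ in $L^q_{\rm loc}$, and that $c_j\to c\in[-\infty,\infty]$. Here, $(u,G)$ is a $(\delta,q)$-pair for some $\delta\in[1,\infty]$, and $\osc_\ell(u;B_1)=1$.

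Let $E=\{u+c\ne0\}$, with $E=\Rn$ if $c$ is infinite. The indicator functions of $E\cap\{u_j=0\}$ tend to zero a.e. Since $(G_j)_j$ is bounded in $L^q_{\rm loc}$, it follows that
\[
\one_EG_j=\one_Ef_j+\one_{E\cap\{u_j=0\}}G_j\to0\quad\text{in $L^1_{\rm loc}$}.
\]
Thus $G=0$ a.e.~in $E$. If $c$ is infinite, then $u$ is constant by \eqref{eq:pair}. If $c$ is finite, then $u$ is constant by Theorem~\ref{th:liouville} applied to $(u+c,G)$. Both cases contradict $\osc_\ell(u;B_1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $p>p_0$]
Let $G=\Ds u$ and $f=\one_{\{u\ne0\}}G$. By Lemma~\ref{le:zero}, Proposition~\ref{prop:pointwise} and the boundedness of $M_q$ on $L^p$,
\[
\|G\|_p\le\|f\|_p+C\|N_\delta u\|_p\le C\eps\|G\|_p+(1+CC_\eps)\|f\|_p .
\]
Since $\|G\|_p$ is finite, choosing $\eps=1/(2C)$ proves \eqref{eq:main}.
\end{proof}

\subsection{Failure for small exponents}
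The counterexample is the equilibrium density of a ball. It is the analogue for $D^s$ of the functions in \cite{KS} with zero nonlocal gradient and zero collar values.

\begin{proof}[Proof of Theorem~\ref{th:main} for $p\le\frac2{1+s}=\frac1\sigma$]
If \eqref{eq:main} holds for one finite $\delta$, then by scaling it holds for all finite $\delta$ with the same constant. Letting $\delta\to\infty$, it then holds for $D^s$ on $C_c^\infty(\Rn)$. It suffices to rule out this last case.

Let $u_0=(1-|x|^2)^{-a}\one_{B_1}$. By a classical formula of M.~Riesz, $(-\Delta)^{-a}u_0$ is constant in $B_1$, see \cite{Lan}. Hence, $u_\eps=u_0*\varrho_\eps\in C_c^\infty(\Rn)$ vanishes outside $B_{1+\eps}$, and $D^su_\eps=0$ in $B_{1-\eps}$. From \eqref{eq:moll} and $\int_{B_r(x)}u_0\le Cr^{n-a}$, we get $|D^su_\eps|\le C\eps^{-a-s}=C\eps^{-\sigma}$. Therefore,
\[
\|D^su_\eps\|^p_{L^p(\{u_\eps\ne0\})}\le C\eps^{1-\sigma p}.
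\]
For $|x|=1+t$ with $0<t<1$, we have
\[
-\lim_{\eps\to0}D^su_\eps(x)\cdot\frac x{|x|}=c_{n,s}\int_{B_1}u_0(y)\frac{(x-y)\cdot x/|x|}{|x-y|^{n+s+1}}\,dy\ge c\,t^{-\sigma}.
\]
Indeed, the integrand is positive, and it is at least $c\,t^{-a-n-s}$ on the ball of radius $t/2$ around $(1-t)x/|x|$. By Fatou's lemma,
\[
\liminf_{\eps\to0}\|D^su_\eps\|_p^p\ge c\int_0^1t^{-\sigma p}\,dt .
\]
If $\sigma p<1$, the right-hand side of \eqref{eq:main} tends to zero, while the left-hand side does not. If $\sigma p=1$, the right-hand side stays bounded, while the left-hand side diverges.
\end{proof}

\section{Poincar\'e inequalities, constancy and rigidity}\label{sec:tools}

From now on, $p\in(p_0,\infty)$. Theorem~\ref{th:main}, applied to each component, gives
\begin{equation}\label{eq:omega}
\|\Ds u\|_{L^p(\Rn)}\le C\|\Ds u\|_{L^p(\Omega)}\quad\text{for $u\in H_0^{s,p}(\Omega;\R^m)$}
\end{equation}
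and every measurable set $\Omega\subset\Rn$, with $C$ independent of $\Omega$ and $\delta$.

\subsection{Inequalities on arbitrary sets}
We will use the translation estimate
\begin{equation}\label{eq:transl}
\|u(\cdot+h)-u\|_p\le C\bigl(|h|^s+\delta^{s-1}|h|\bigr)\|\Ds u\|_p\quad\text{for $u\in H^{s,p}(\Rn)$}.
\end{equation}
For $\delta=\infty$, it follows from the $L^p$-boundedness of the Riesz transforms and the fact that the kernel $I_s$ of $(-\Delta)^{-s/2}$ satisfies $\|I_s(\cdot+h)-I_s\|_1=C|h|^s$. For $\delta<\infty$, write $u=Lv+S_\delta*v$ with $v=Q_\delta*u$, and use $D^sLv=\nabla v=\Ds u$ and $\|S_\delta\|_1=C\delta^{s-1}$.

\begin{corollary}[Poincar\'e and Sobolev inequalities]\label{cor:poincare}
Let $\Omega\subset\Rn$ be measurable and $u\in H_0^{s,p}(\Omega)$. The following hold with $C=C(n,s,p,w)$.
\begin{itemize}
\item[$(i)$] If $|\Omega|<\infty$ and $\delta\in(0,\infty]$, then
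\[
\|u\|_{L^p(\Omega)}\le C\bigl(|\Omega|^{s/n}+\delta^{s-1}|\Omega|^{1/n}\bigr)\|\Ds u\|_{L^p(\Omega)} .
\]
Consequently, $\|\Ds\cdot\|_{L^p(\Omega)}$ is an equivalent norm on $H_0^{s,p}(\Omega)$.
\item[$(ii)$] If $sp<n$, then $\|u\|_{L^{p^*}(\Omega)}\le C\|D^su\|_{L^p(\Omega)}$.
\end{itemize}
\end{corollary}

\begin{proof}
Choose $R$ with $|B_R|=2|\Omega|$. For every $x$, we have $u(x+h)=0$ for at least half of all $h\in B_R$. Thus $|u(x)|^p\le2\fint_{B_R}|u(x+h)-u(x)|^p\,dh$. Integrating in $x$ and using \eqref{eq:transl} and \eqref{eq:omega} proves $(i)$. Part $(ii)$ combines \eqref{eq:omega} with the fractional Sobolev inequality $\|u\|_{p^*}\le C\|D^su\|_p$ from \cite{SS15}.
\end{proof}

In particular, for every bounded open set $\Omega$, the completion of $C_c^\infty(\Omega)$ in the norm $\|u\|_{L^p(\Omega)}+\|\Ds u\|_{L^p(\Omega)}$ is its closure in $H^{s,p}(\Rn)$. This extends the identification in \cite{FLP} to all bounded open sets and all $p>p_0$.

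\begin{corollary}[Constancy theorem]\label{cor:constancy}
Let $\Omega$ be bounded and open, and let $\delta<\infty$. Suppose that $h\in H^{s,p}(\Rn)$ satisfies $\Ds h=0$ a.e.~in $\Omega$ and is a.e.~equal to a constant $c$ in $\Omega_\delta\setminus\Omega$. Then $h=c$ a.e.~in $\Omega$.
\end{corollary}

\begin{proof}
Take $\chi\in C_c^\infty(\Omega_\delta)$ equal to $1$ on $\overline\Omega+\supp w_\delta$. Then $\chi(h-c)$ lies in $H_0^{s,p}(\Omega)$ and has zero nonlocal gradient in $\Omega$. It vanishes by Corollary~\ref{cor:poincare}.
\end{proof}

By linearity, the mean value that appears as an additional parameter in \cite[Section~3.2]{KS} is determined by the collar values as soon as the function is of class $H^{s,p}$ across the boundary.

\subsection{Korn's inequality and differential inclusions}
For applications to elasticity, one needs \eqref{eq:omega} modulo constant matrices.

\begin{proposition}[Locality modulo constants]\label{prop:const}
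Let $\Omega$ be bounded, open and non-empty, and let $\delta\in(0,\infty]$. There is a constant $C=C(n,s,p,w,\Omega,\delta)$ such that
\[
\|\Ds u\|_{L^p(\Rn)}\le C\|\Ds u-\xi\|_{L^p(\Omega)}\quad\text{for all $u\in H_0^{s,p}(\Omega)$ and $\xi\in\Rn$}.
\]
If $|\partial\Omega|=0$, then $C$ can be chosen independent of $\delta$ for all small $\delta$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:poincare}, the space $X=\{(\Ds u)|_\Omega:u\in H_0^{s,p}(\Omega)\}$ is closed in $L^p(\Omega;\Rn)$. We claim that it contains no non-zero constant field.

Suppose that $\Ds u=\xi$ in $\Omega$. By Proposition~\ref{prop:reg}, $u$ is continuous with compact support, and it is smooth in $\{u\ne0\}$, where $\Lcal_\delta u=\Div\xi=0$. If $u$ had a positive maximum, then \eqref{eq:J} would show that $u$ is constant near every maximum point. The set of maximum points would be both open and compact, which is impossible. The same applies to $-u$. Hence, $u=0$ and $\xi=0$.

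The sum of $X$ and the finite-dimensional space of constants is therefore direct and closed, so the projection onto $X$ is bounded. Together with \eqref{eq:omega}, this gives the estimate.

For finite $\delta$, the field $G=\Ds u$ vanishes outside $\Omega_\delta$ and has integral zero. Thus,
\[
|\xi||\Omega|^{1/p}\le\|G-\xi\|_{L^p(\Omega)}+\Bigl(\frac{|\Omega_\delta\setminus\Omega|}{|\Omega|}\Bigr)^{1/p'}\|G\|_p .
\]
By \eqref{eq:omega}, $\|G\|_p\le C\|G-\xi\|_{L^p(\Omega)}+C|\xi||\Omega|^{1/p}$. If $|\partial\Omega|=0$ and $\delta$ is small, the term with $\|G\|_p$ on the right can be absorbed.
\end{proof}

\begin{corollary}[Rigidity with data in a single collar]\label{cor:korn}
Let $n\ge2$, let $\Omega$ be a bounded Lipschitz domain and $\delta\in(0,\infty]$. There is a constant $C$, independent of $\delta$ for small $\delta$, such that all $u\in H_0^{s,p}(\Omega;\Rn)$ and $A\in\R^{n\times n}$ satisfy
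\begin{align*}
\|\Ds u\|_{L^p(\Rn)}&\le C\|\sym\Ds u\|_{L^p(\Omega)},\\
\|\Ds u\|_{L^p(\Rn)}&\le C\|\dist(A+\Ds u,SO(n))\|_{L^p(\Omega)} .
\end{align*}
Moreover, let $E\subset\R^{n\times n}$ be such that every $v\in W^{1,p}(\Omega;\Rn)$ with $\nabla v\in E$ a.e.~is affine. Then $A+\Ds u\in E$ holds a.e.~in $\Omega$ if and only if $A\in E$ and $u=0$.
\end{corollary}

\begin{proof}
The field $\Ds u$ is curl-free on $\Rn$, so its restriction to $\Omega$ is the gradient of a map in $W^{1,p}(\Omega;\Rn)$. The classical Korn inequality and the $L^p$-version of the rigidity estimate of Friesecke, James \& M\"uller \cite{FJM,CoS} bound its distance to a constant matrix by the respective right-hand sides. In the last statement, this distance is zero. It remains to apply Proposition~\ref{prop:const} to each component.
\end{proof}

The last statement should be compared with \cite[Corollaries~5.1 and~5.2]{KS}. There, rigid inclusions can attain arbitrary values in a single collar, and they are shown to determine the affine datum when it is prescribed in a double collar. In the class $H^{s,p}$, a single collar is enough.

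\section{Well-posedness and localization of single-collar Dirichlet problems}\label{sec:var}

For finite $\delta$, we now adopt the normalization of \cite{KS}, that is,
\[
\overline Q_\delta=\frac{Q_\delta}{\|Q_\delta\|_1},\qquad \Dn=\frac{\Ds}{\|Q_\delta\|_1}=\nabla(\overline Q_\delta*\cdot\,),
\]
where $\|Q_\delta\|_1=C\delta^{1-s}$. Let $\Omega$ be a bounded Lipschitz domain and $g\in W^{1,p}(\Rn;\R^m)$. Let $f:\Omega\times\R^{m\times n}\to\R\cup\{\infty\}$ be a Carath\'eodory integrand such that
\[
f(x,A)\ge c|A|^p-C
\]
for some $c>0$, and such that $v\mapsto\int_\Omega f(x,\nabla v)\,dx$ is weakly lower semicontinuous on $W^{1,p}(\Omega;\R^m)$. This covers polyconvex integrands, and quasiconvex integrands with $p$-growth. We define
\begin{align*}
\Fcal_\delta(u)&=\int_\Omega f(x,\Dn u)\,dx&&\text{for $u\in g+H_0^{s,p}(\Omega;\R^m)$},\\
\Fcal_0(u)&=\int_\Omega f(x,\nabla u)\,dx&&\text{for $u\in g+W_0^{1,p}(\Omega;\R^m)$},
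\end{align*}
and extend both functionals by $\infty$ to $L^p(\Rn;\R^m)$. The energy is integrated over the body only, and the datum is imposed only outside of it. For data in a double collar, the limit $\delta\to0$ was studied in \cite{CKS24}.

\begin{theorem}[Existence and localization]\label{th:var}
Let $p\in(p_0,\infty)$. For every $\delta\in(0,\infty)$, the functional $\Fcal_\delta$ has a minimizer. If in addition $f(x,A)\le C(1+|A|^p)$, then the functionals $\Fcal_\delta$ are equi-coercive as $\delta\to0$ and $\Gamma$-converge to $\Fcal_0$ in $L^p(\Rn;\R^m)$.
\end{theorem}

\begin{proof}
\textit{Step 1: Existence.} We have $\|\Dn g\|_p\le\|\nabla g\|_p$. The lower bound on $f$ and \eqref{eq:omega} thus give
\begin{equation}\label{eq:coercive}
\|\Dn(u-g)\|_p^p\le C\bigl(C+\Fcal_\delta(u)\bigr),
\end{equation}
with $C$ independent of $\delta$. We may assume that $\Fcal_\delta$ is not identically infinite. By Corollary~\ref{cor:poincare}, a minimizing sequence $(u_j)_j$ has a subsequence that converges weakly in $H^{s,p}$ to some $u\in g+H_0^{s,p}(\Omega;\R^m)$. Then $\overline Q_\delta*u_j\rightharpoonup\overline Q_\delta*u$ in $W^{1,p}$, and lower semicontinuity shows that $u$ is a minimizer.
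\smallskip

\textit{Step 2: Equi-coercivity and liminf-inequality.} Let $\delta_j\to0$ and $\sup_j\Fcal_{\delta_j}(u_j)<\infty$. By \eqref{eq:coercive}, the functions $z_j=\overline Q_{\delta_j}*(u_j-g)$, which are supported in a fixed ball, are bounded in $W^{1,p}(\Rn;\R^m)$. From \eqref{eq:transl} with $|h|\le\delta_j$, we get
\[
\|u_j-g-z_j\|_p\le C\delta_j\|\nabla z_j\|_p\to0 .
\]
Along a subsequence, we thus have $u_j\to u$ in $L^p$ and $\overline Q_{\delta_j}*u_j\rightharpoonup u$ in $W^{1,p}(\Rn;\R^m)$. The limit equals $g$ outside $\Omega$, so $u\in g+W_0^{1,p}(\Omega;\R^m)$. Lower semicontinuity gives $\Fcal_0(u)\le\liminf_j\Fcal_{\delta_j}(u_j)$.
\smallskip

\textit{Step 3: Recovery sequence.} If $u\in g+W_0^{1,p}(\Omega;\R^m)$, then $u$ is admissible for every $\Fcal_\delta$, and $\Dn u=\overline Q_\delta*\nabla u\to\nabla u$ in $L^p$. The upper bound on $f$ yields $\Fcal_\delta(u)\to\Fcal_0(u)$.
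\end{proof}

\begin{remark}[A Lavrentiev gap]
Let $\Omega$ be a $C^{1,1}$-domain, $p_0<p<\frac2{1-s}$ and $f(x,A)=|A|^p$. By \cite[Theorem~3.8]{KS}, the infimum of the energy over all $u\in L^p(\Omega_\delta;\R^m)$ with $\Dn u\in L^p(\Omega)$ and $u=g$ in $\Gamma_\delta$ is zero, for every $g$ and $\delta$. By Theorem~\ref{th:var}, the minimum over $g+H_0^{s,p}(\Omega;\R^m)$ converges to the classical Dirichlet energy of $g$ as $\delta\to0$. This energy is positive unless $g$ is constant on $\partial\Omega$. Whether a single collar transmits a Dirichlet condition thus depends on the regularity required across $\partial\Omega$.
\end{remark}

\end{document}
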